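# An elementary proof that random unitary band matrices have no absolutely continuous spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bourget, Howland and Joye proved that their five-diagonal unitary operator with independent uniform phases almost surely has no absolutely continuous spectrum. We give a short, self-contained proof. Its only analytic tools are the spectral theorem and Parseval's identity for polynomials. Its only probabilistic tool is that independent trials with a fixed positive chance of success eventually succeed.

## 1. The theorem

Let $(\varphi_k)_{k\in\mathbb Z}$ be the standard basis of $\ell^2(\mathbb Z)$. Let $0<t<1$ and $r=\sqrt{1-t^2}$. Given phases $\theta_k,\alpha_k,\gamma_k\in\mathbb R/2\pi\mathbb Z$, let the unitary matrix

$$
S_k=e^{-i\theta_k}\begin{pmatrix} r e^{-i\alpha_k} & it e^{i\gamma_k}\\ it e^{-i\gamma_k} & r e^{i\alpha_k}\end{pmatrix}
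$$

act on the span of $\varphi_k,\varphi_{k+1}$. Put

$$
U_e=\bigoplus_{k\text{ even}}S_k,\qquad U_o=\bigoplus_{k\text{ odd}}S_k,\qquad U=U_oU_e .
$$

Then $U$ is unitary and five-diagonal: $\langle\varphi_j,U\varphi_k\rangle=0$ when $|j-k|>2$.

**Theorem.** *Suppose that the variables $\theta_k,\alpha_k$, $k\in\mathbb Z$, are independent and uniformly distributed. Then almost surely, for every $t\in(0,1)$ and every sequence $(\gamma_k)$,*

$$\sigma_{\rm ac}(U)=\emptyset .$$

This is the main theorem of Bourget, Howland and Joye [1, Theorem 4.1], who state it for each fixed $t$. We prove it in Section 3. Section 4 proves the two variants stated with it in [1].

## 2. Earlier proofs and what is new

The known approaches fall into three groups.

**Lyapunov exponents.** The proof in [1] constructs transfer matrices and applies the theorems of Oseledets and Furstenberg. It then uses generalized eigenfunction expansions to obtain a unitary Ishii–Pastur theorem. Joye [2] replaced Furstenberg's theorem by a Thouless formula, which gives the exponent $\ln(1/t^2)$, and kept the Ishii–Pastur step. Hamza, Joye and Stolz proved the stronger conclusions of pure point spectrum [3] and dynamical localization [4], again starting from positivity of the exponent.

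**Orthogonal polynomials.** Up to a boundary term and a diagonal change of basis, the half-line version of $U$ is a CMV matrix (see [3, §6]). One can therefore use the work of Teplyaev [5] on random Verblunsky coefficients; see also Simon [6, §12.6]. Rotation invariance makes the growth rate easy to compute. This route still needs the theory that connects the Szegő or Schur recursion to the spectral measure, and a further theorem, such as Birman–Krein's, to pass to the whole line.

**Barriers.** Simon and Spencer [7] showed for Schrödinger operators that long stretches of potential with a spectral gap exclude absolutely continuous spectrum in that gap. Their proof uses resolvent decay and trace-class scattering theory. Last and Simon [8, §4] gave another proof, using transfer matrices and the spectral measures of two boundary conditions. For CMV matrices, such conclusions follow from the right-limit theorem of Breuer, Ryckman and Zinchenko [9], which rests on boundary values of Schur functions.

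**What is new.** Our contribution is the proof. We keep Simon and Spencer's idea of barriers and replace the supporting theory by two direct inequalities for $U$ itself.

1. An absolutely continuous state must leave every finite interval through the four adjacent sites. Its mass in the interval is therefore bounded by the spectral measures of those four sites (Lemma 1).
2. In the middle of a long run of nearly constant phases, these measures give exponentially small weight to a certain arc. This follows from the triangle inequality (Lemma 2).

No transfer matrix, resolvent, boundary value, ergodic theorem or perturbation theorem is used, and no result from the references is assumed. I know of no earlier proof along these lines. The argument does not give the localization results of [3, 4].

Two smaller ingredients are also borrowed, and both are proved below. Inequality (2) is the discrete-time form of a standard lemma from the proof of the Kato–Rosenblum theorem [10; 11, §XI.3]. The phase combinations in (3), and their independence, appear in [1].

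## 3. The proof

Let $m$ be normalized Lebesgue measure on the unit circle and let $E$ be the spectral resolution of $U$. Write $\mu_\psi(B)=\|E(B)\psi\|^2$ for the spectral measure of a vector $\psi$. Inner products are linear in the second argument.

**Lemma 1 (escape).** *Let $I$ be a Borel subset of the circle. Suppose that $\psi=E(I)\psi$ and $\mu_\psi\le m$. For integers $a\le b$, put $\partial=\{a-2,a-1,b+1,b+2\}$. Then*

$$
\sum_{j=a}^b|\psi(j)|^2\le\sum_{k\in\partial}\|E(I)\varphi_k\|^2. \tag{1}
$$

*Proof.* Write $\psi_n=U^n\psi$. We first bound the total time spent at any site $k$:

$$
\sum_{n\ge0}|\psi_n(k)|^2\le\|E(I)\varphi_k\|^2. \tag{2}
$$

Put $c_n=\langle\psi_n,\varphi_k\rangle$, $s=\sum_{n=0}^N|c_n|^2$ and $v=\sum_{n=0}^Nc_n\psi_n$. Since $\mu_\psi\le m$, Parseval's identity gives

$$
\|v\|^2=\int\Big|\sum_{n=0}^Nc_n\zeta^n\Big|^2d\mu_\psi(\zeta)\le s .
$$

Also $v=E(I)v$, so

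$$
s=\langle v,\varphi_k\rangle=\langle v,E(I)\varphi_k\rangle\le\sqrt s\,\|E(I)\varphi_k\| .
$$

As $N$ is arbitrary, (2) follows.

Let $P$ and $Q$ be the coordinate projections onto $[a,b]$ and $\partial$. Since $U$ is five-diagonal, $PU^*=PU^*(P+Q)$. Hence

$$
\|P\psi_{n-1}\|^2=\|PU^*(P+Q)\psi_n\|^2\le\|P\psi_n\|^2+\|Q\psi_n\|^2 .
$$

Summing over $n=1,\dots,N$ gives

$$
\|P\psi\|^2\le\|P\psi_N\|^2+\sum_{k\in\partial}\sum_{n=1}^N|\psi_n(k)|^2 .
$$

By (2), each coordinate of $\psi_N$ tends to zero, so $\|P\psi_N\|\to0$. Applying (2) to the double sum gives (1). ∎

Now define

$$
d_j=e^{-i(\theta_j+\alpha_j)}\,e^{-i(\theta_{j-1}-\alpha_{j-1})}. \tag{3}
$$

**Lemma 2 (barrier).** *Let $|z|=1$, $k\in\mathbb Z$ and $n\ge1$. If $|d_j-z|\le1-t$ whenever $|j-k|\le2n$, then*

$$
\|(U-z)^n\varphi_k\|\le(1+t)^n .
$$

*Proof.* Split $U_e$ and $U_o$ into their diagonal and off-diagonal parts:

$$
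U_e=rD_e+tX_e,\qquad U_o=rD_o+tX_o .
$$

The form of the blocks shows that $D_e,D_o,X_e,X_o$ are all unitary. Site $j$ is the first site of $S_j$ and the second site of $S_{j-1}$, so $D:=D_oD_e=\operatorname{diag}(d_j)$. We have

$$
U_o^*(U-z)=U_e-zU_o^*=rD_o^*(D-z)+t(X_e-zX_o^*).
$$

Thus every $\xi$ supported in $[k-2n,k+2n]$ satisfies

$$
\|(U-z)\xi\|\le\|(D-z)\xi\|+2t\|\xi\|\le(1+t)\|\xi\| .
$$

Since $U$ is five-diagonal, this applies to $\xi=(U-z)^\ell\varphi_k$ for $\ell=0,\dots,n-1$. ∎

**Proof of the Theorem.**

*Step 1: long runs occur.* Condition on all the $\alpha_j$ and on the $\theta_j$ with $j<k$. This fixes every $d_j$ with $j<k$, while $d_k$ is a fixed rotation of $e^{-i\theta_k}$ and so is uniform. Hence the $d_k$ are independent and uniform on the circle.

Fix a nonempty open arc $J$, and cut a half-line into disjoint blocks of length $L$. Independently, each block has all its $d_j$ in $J$ with probability $m(J)^L>0$. So almost surely some block does. Intersecting over all $L$ and all arcs whose endpoints have rational arguments, we find that almost surely:

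> **(R)** For every nonempty open arc $J$, both the positive and the negative integers contain arbitrarily long intervals on which $d_j\in J$.

Property (R) involves neither $t$ nor $(\gamma_k)$. The rest of the proof is deterministic and assumes only (R).

*Step 2: choice of a state.* Fix $\rho$ with $1+t<\rho<2$. For $|z|=1$, the set

$$
I_z=\{\zeta:\ |\zeta|=1,\ |\zeta-z|>\rho\}
$$

is an open arc containing $-z$. Finitely many of these arcs therefore cover the circle.

Suppose that $\sigma_{\rm ac}(U)\ne\emptyset$. Then some $\phi\neq0$ has $d\mu_\phi=g\,dm$ with $g\in L^1(m)$. For some $z$ and some $C\ge1$, the set $B=I_z\cap\{g\le C\}$ has $\mu_\phi(B)>0$. The vector

$$
\psi=C^{-1/2}E(B)\phi
$$

is nonzero and satisfies $\psi=E(I_z)\psi$ and $\mu_\psi\le m$.

*Step 3: the state cannot escape.* Let $n\ge1$. By (R), each half-line contains $4n+5$ consecutive sites on which $|d_j-z|<1-t$. Let $a<-n$ and $b>n$ be the midpoints of these two runs. Lemma 2 applies at each $k\in\{a-2,a-1,b+1,b+2\}$. Since $|\zeta-z|>\rho$ on $I_z$, the spectral theorem gives

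$$
\rho^n\|E(I_z)\varphi_k\|\le\|(U-z)^n\varphi_k\|\le(1+t)^n
$$

for these four $k$. Lemma 1 now yields

$$
\sum_{|j|\le n}|\psi(j)|^2\le4\Big(\frac{1+t}{\rho}\Big)^{2n}.
$$

Letting $n\to\infty$ gives $\psi=0$, a contradiction. ∎

## 4. The two variants

Remarks (i) and (ii) after Theorem 4.1 of [1] extend it to the half-line and to certain models with only one random family. The same proof covers both.

**The half-line.** The half-line operator of [1] acts on $\ell^2(\{1,2,\dots\})$ as

$$
U^+=(S_1\oplus S_3\oplus\cdots)\,(e^{-i\theta_0}\oplus S_2\oplus S_4\oplus\cdots).
$$

It is unitary and five-diagonal, so Lemma 1 holds for it with $a=1$ and $\partial=\{b+1,b+2\}$. Since $U^+\varphi_j=U\varphi_j$ for $j\ge2$, Lemma 2 holds for it when $k>2n$. Steps 2 and 3, using only the run on the right, show that (R) implies $\sigma_{\rm ac}(U^+)=\emptyset$.

**One random family.** Step 1 used only that the $\theta_k$ are independent and uniform, and that the sequence $(\theta_k)$ is independent of $(\alpha_k)$. So $(\alpha_k)$ may have any law, and in particular may be any deterministic sequence. By (3), the same argument works with the two families exchanged. This also recovers the absence of absolutely continuous spectrum proved in [2, §4].
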